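# Optimal codes up to a constant factor for every discrete memoryless channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the maximal code size of every discrete memoryless channel at every fixed error probability. The coefficient of $\log n$ in the logarithm of the code size is always $0$, $1/4$, $1/3$ or $1/2$, and all four values occur. This answers a question of Altuğ and Wagner. We also determine the exact order of the optimal error probability at all but finitely many rates above the critical rate. No symmetry of the channel and no restriction on the composition of the code is assumed.

## 1. Introduction

Let $W$ be a discrete memoryless channel (DMC) with finite alphabets $\mathcal X,\mathcal Y$ and rows $W_x=W(\cdot|x)$. Assume every output is reachable. Let $M^*(n,\varepsilon)$ be the largest number of messages that can be sent in $n$ uses with average error probability at most $\varepsilon$. Let $P_e(n,R)$ be the least average error probability with $\lceil e^{nR}\rceil$ messages. Logarithms are natural. Other terms are defined in Section 2.

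**Known results at fixed error.** Strassen [2], as corrected by Polyanskiy, Poor and Verdú [3], proved
$$\log M^*(n,\varepsilon)=nC+\sqrt{nV_\varepsilon}\,\Phi^{-1}(\varepsilon)+O(\log n).$$
The exception is an exotic channel with $\varepsilon>1/2$, for which the known estimate is $nC+O(n^{1/3})$. Hayashi [4] asked for the third-order term. The following is known about it.

- It is bounded below by a constant [3], and by $\frac12\log n+O(1)$ in the nonsingular case [5].
- It is at most $\frac12\log n+O(1)$ if $V_\varepsilon>0$ or $\varepsilon=1/2$. It is $O(1)$ if $V_\varepsilon=0$, unless the channel is exotic and $\varepsilon\ge1/2$ (Tomamichel and Tan [6]).
- Moulin [7] bounded the constant term for nonsingular channels under further regularity conditions.
- It is $O(1)$ for symmetric singular channels (Altuğ and Wagner [8,9]). For asymmetric singular channels, their converse covers only constant-composition codes.

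Altuğ and Wagner [8] left open whether $O(1)$ and $\frac12\log n$ are the only possibilities.

**Known results at fixed rate.** Let $E(R)$ be the sphere-packing exponent and $\rho=-E'(R)$. For symmetric channels above the critical rate, $P_e(n,R)e^{nE(R)}$ has order $n^{-(1+\rho)/2}$ in the nonsingular case and $n^{-1/2}$ in the singular case [9,10,11]. The corresponding upper bounds extend to asymmetric channels [12,13]. Lower bounds of comparable precision have required symmetry or constant composition [14,15].

**What is new.** Theorem 1 settles all remaining cases of the fixed-error problem. Theorem 2 gives the exact order of $P_e$ for arbitrary codes on arbitrary DMCs above the critical rate, apart from a finite set of rates that I do not treat.

**Method.** I use the tilted-Edgeworth scheme of Jiang, La Vecchia, Ronchetti and Scaillet [1], which goes back to Daniels and to Bahadur and Rao. One reduces a statistic to a sum of independent, non-identically distributed terms plus a correction, tilts to the saddlepoint, and applies a normal approximation under the tilted law to control the *relative* error. Here the leading term with a Berry–Esseen remainder suffices, and no theorem of [1] is invoked.

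The converse also uses weighted nets, as in [6], and a soft version of the non-product output laws of [8,16]. The codes vary the frequency of a letter that no optimal input distribution uses.

## 2. Results

### Fixed error

Let $C$ be the capacity and $Q^*>0$ the capacity-achieving output law. Put
$$d_x=D(W_x\|Q^*)\le C,\qquad v_x=\operatorname{Var}_{W_x}\log\frac{W_x}{Q^*},\qquad \mathcal A=\{x:d_x=C\}.$$
The capacity-achieving inputs form the polytope $\Pi=\{P:PW=Q^*,\ P(\mathcal A)=1\}$ [17, §4.5].

Let $V_\varepsilon$ be the minimum of $v\cdot P$ over $\Pi$ if $\varepsilon<1/2$, and the maximum otherwise. Put
$$\zeta=\Phi^{-1}(\varepsilon),\qquad \Pi^*=\{P\in\Pi:\zeta(v\cdot P-V_\varepsilon)=0\}.$$
The channel is *exotic* if $v\cdot P=0$ on $\Pi$ but $v_x>0$ for some $x\in\mathcal A$.

To share notation with the fixed-rate setting, put here $\rho=0$, $\alpha=\Psi^*=1$, $a^*=q^*=Q^*$ and $W^*=W$.

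### Fixed rate

Define
$$a_{r,P}(y)=\sum_xP(x)W(y|x)^{1/(1+r)},\qquad E_0(r,P)=-\log\sum_ya_{r,P}(y)^{1+r},$$
$$E(R)=\sup_{r\ge0,\,P}\{E_0(r,P)-rR\},\qquad R_\infty=\inf\{R:E(R)<\infty\}.$$
The function $E$ is convex, positive below $C$, and zero at $C$ [17].

Call $R\in(R_\infty,C)$ *regular* if $E(R+u)=E(R)-\rho u+O(u^2)$ as $u\to0$, for some $\rho$. Necessarily $\rho>0$. The range $\rho<1$ is the range above the critical rate.

**All but finitely many rates in $(R_\infty,C)$ are regular.** Indeed, $E$ is definable in the real exponential field, which is o-minimal [18]. A definable function of one variable is $C^2$ off a finite set [19, Ch. 7].

For regular $R$, put $\alpha=1/(1+\rho)$ and let $\Pi^*$ be the set of maximizers of $E_0(\rho,\cdot)$. By strict convexity, $\Pi^*=\{P:a_{\rho,P}=a^*\}$ for a single vector $a^*$. Put
$$\Psi^*=\sum_ya^*(y)^{1+\rho},\qquad q^*=\frac{(a^*)^{1+\rho}}{\Psi^*},\qquad W_x^*=\frac{W_x^\alpha(a^*)^\rho}{\Psi^*}.$$
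The optimality conditions [17, Thm. 5.6.5] say that $W_x^*(\mathcal Y)\ge1$, with equality on the support of every maximizer. Let $\mathcal A=\{x:W_x^*(\mathcal Y)=1\}$.

### The invariant $\kappa$

In either setting, fix $P^*\in\Pi^*$ of maximal support $\mathcal S\subseteq\mathcal A$. Let $\mathcal Y_0=\{y:a^*(y)>0\}$, the set of outputs reachable from $\mathcal S$. We define $\kappa$ when $\rho<1$.

In the *nonsingular case*, two letters of $\mathcal S$ give different positive probabilities to some output. Then set $\kappa=1/2$.

Otherwise we are in the *singular case*. For $y\in\mathcal Y_0$, let $w(y)$ be the common positive value of $W(y|x)$ over $x\in\mathcal S$. Set $w=1$ elsewhere. Call $x\in\mathcal A$ *flat* if $W(y|x)\in\{0,w(y)\}$ for all $y\in\mathcal Y_0$. For $x\in\mathcal A$, put
$$\nu_x=\sum_{y\in\mathcal Y_0}W_x^*(y)\log\frac{W(y|x)}{w(y)},\qquad \beta_x=\begin{cases}1/2,&W_x(\mathcal Y_0)=1,\\ \rho/(1+\rho),&\text{otherwise},\end{cases}$$
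$$\kappa_x=\begin{cases}0,&x\text{ flat},\\ \beta_x/2,&x\text{ not flat and }\nu_x=0,\\ \beta_x,&\nu_x\ne0,\end{cases}\qquad\qquad \kappa=\max_{x\in\mathcal A}\kappa_x.$$
At fixed error, $\mathcal Y_0=\mathcal Y$, so $\kappa\in\{0,\frac14,\frac12\}$.

For an exotic channel, write $\langle u,u'\rangle=\sum_yu(y)u'(y)/Q^*(y)$ and define
$$\mathcal H=\Big\{h\in\mathbb R^{\mathcal X}:\sum_xh(x)=0,\ h=0\text{ off }\mathcal A,\ h\ge0\text{ off }\mathcal S\Big\},$$
$$\lambda=\min\{\langle hW,hW\rangle:h\in\mathcal H,\ v\cdot h=1\}.$$
The minimum is attained because linear images of polyhedra are closed. It is positive: if $hW=0$, then $P^*+th\in\Pi$ for small $t>0$, which forces $v\cdot h=0$.

**Theorem 1.** *Let $W$ be any DMC and $0<\varepsilon<1$.*

*(a) If $V_\varepsilon>0$ or $\varepsilon=1/2$, then*
$$\log M^*(n,\varepsilon)=nC+\zeta\sqrt{nV_\varepsilon}+\kappa\log n+O(1).$$

*(b) If $W$ is exotic and $\varepsilon>1/2$, then*
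$$\log M^*(n,\varepsilon)=nC+bn^{1/3}+\tfrac13\log n+O(1),\qquad b=\tfrac34\zeta^{4/3}(2\lambda)^{-1/3}.$$

*(c) Otherwise, $\log M^*(n,\varepsilon)=nC+O(1)$.*

*The same expansions hold for maximal error probability.*

For average error, part (c) and the nonsingular and symmetric cases of (a) are the known results listed above.

**Theorem 2.** *Let $W$ be any DMC and $R$ a regular rate. Then*
$$P_e(n,R)=\Omega\big(n^{-(1+\rho)/2}e^{-nE(R)}\big).$$
*If $\rho<1$, then*
$$P_e(n,R)=\Theta\big(n^{-1/2-\kappa\rho}e^{-nE(R)}\big).$$

**Example 1.** Take
$$W=\frac18\begin{pmatrix}2&2&2&2&0&0&0&0\\0&0&0&0&2&2&2&2\\4&1&1&1&1&0&0&0\end{pmatrix}.$$
Every row has entropy $\log4$. Thus $Q^*$ is uniform, $C=\log2$, $\mathcal A=\mathcal X$ and $\Pi=\{(\frac12,\frac12,0)\}$. Since $v_3=(\log2)^2$, the channel is exotic, and (b) gives the coefficient $1/3$.

Now erase the output independently with probability $1/2$. The sets $\mathcal A$ and $\Pi$ are unchanged, the third letter is not flat, and $\nu_3=0$. So the new channel satisfies, for every $\varepsilon$,
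$$\log M^*(n,\varepsilon)=\tfrac{\log2}{2}\big(n+\zeta\sqrt n\big)+\tfrac14\log n+O(1).$$

**Example 2.** The erasure channel with rows $(\frac12,\frac12,0)$ and $(0,\frac12,\frac12)$ has $\kappa=0$. Add the row $(p,1-2p,p)$, where $2p$ has binary entropy $\frac12\log2$. It lies in $\mathcal A\setminus\mathcal S$ and has $\nu=(\frac12-2p)\log2\ne0$. Hence $\kappa=1/2$, although no capacity-achieving distribution uses the new letter.

## 3. Tools

Below, $n$ is large and $K,c$ are positive constants that may change from line to line. They never depend on $n$ or on a codeword. The norm $\|\cdot\|$ is Euclidean, and $\|f\|_1=\sum_{\mathbf y}f(\mathbf y)$.

We use *Hoffman's bound* [20]: the distance to a fixed nonempty polyhedron is at most a constant times the total violation of its defining constraints.

A *sum* has $n$ terms, the $i$th depending only on the $i$th of $n$ independent coordinates.

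- A sum $L$ is *admissible* if the third absolute central moments of its terms add up to at most $K\operatorname{Var}L$.
- A sum $H$ is *small* if its terms are bounded by $K$ and $\mathbb EH^2\le K$.

Sums with bounded terms are admissible. So are sums with variance at least $cn$ and total third moment $O(n)$. To check the latter, we use that $\sum_yq(y)|\log q(y)|^j$ is bounded over all distributions $q$, for $j\le3$.

A small sum satisfies $\mathbb Ee^{\pm H}\le K$, since $e^u\le1+u+Ku^2$ for bounded $u$.

**Lemma 1.** *Let $L$ be admissible, with mean $\mu$ and standard deviation $s$.*

*(a) If $H$ is small, then $\sup_u\mathbb E[e^{|H|};\,u\le L\le u+1]\le K/(1+s)$.*

*(b) For $0\le\delta\le\delta_0:=\min(\varepsilon,1-\varepsilon)/4$,*
$$\Pr[L\le\mu+\zeta s+K_0(1+\delta s)]\ge\varepsilon+\delta,\qquad \Pr[L\le\mu+\zeta s-K_0(1+\delta s)]\le\varepsilon-\delta,$$
*with a constant $K_0$.*

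*(c) There is a constant $K_1$ such that $\Pr[u-K_1\le L\le u]\ge1/s$ whenever $s\ge K_1$ and $|u-\mu|\le s$.*

*Proof.* By Berry–Esseen, the distribution function of $(L-\mu)/s$ is within $B/s$ of $\Phi$, for a constant $B$. This gives (c), and (a) for $H=0$. It gives (b) when $B/s\le\delta_0$, because $\Phi^{-1}$ is Lipschitz on $[\varepsilon-2\delta_0,\varepsilon+2\delta_0]$. For smaller $s$, (b) follows from Chebyshev's inequality.

For general $H$, tilt by $e^{\pm H}/\mathbb Ee^{\pm H}$. The coordinates remain independent, and each has density between $c$ and $K$ with respect to its old law. Hence $L$ remains admissible, with variance comparable to $s^2$. Apply the case $H=0$ under both tilted laws. ∎

The next lemma is a standard form of the meta-converse [3,16].

**Lemma 2.** *For every $f:\mathcal Y^n\to[0,\infty)$, a code with $M$ messages has average error probability at least*
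$$\min_{\mathbf x}\sum_{\mathbf y}\min\{W^n_{\mathbf x}(\mathbf y),f(\mathbf y)\}-\|f\|_1/M.$$

*Proof.* A codeword $\mathbf x$ with decoding set $\mathcal D$ satisfies $W^n_{\mathbf x}(\mathcal D)\le\sum_{\mathcal D}f+\sum_{\mathbf y}(W^n_{\mathbf x}-f)^+$. Average over the messages, whose decoding sets are disjoint. ∎

We now construct one $f$ that serves many input types at once.

**Lemma 3.** *Consider a family of input types of length $n$. To each type $T$ in it, attach a number $g\in[0,n^{2/3}]$ and a channel $\widetilde W$ with $\widetilde W_x\ll W_x$. Put $q=T\widetilde W$. For $\mathbf x$ of type $T$ and $\mathbf Y\sim\widetilde W^n_{\mathbf x}$, let*
$$L=\sum_i\log\frac{W(Y_i|x_i)}{q(Y_i)},\qquad s^2=\operatorname{Var}L.$$
*Suppose that the following hold uniformly in $T$, for some distribution $q_\circ$ and some $\tau\in[0,\frac12]$.*

*(i) $L$ is admissible and $n\|\sqrt q-\sqrt{q_\circ}\|^2\le K(1+g)$.*

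*(ii) If $\tau<1/2$, then we are in the singular case, $q_\circ=q^*$, $\operatorname{Var}_{q^*}\log(w/q^*)>0$, and*
$$N=\sum_i\log\frac{W(Y_i|x_i)}{w(Y_i)}\quad\text{satisfies}\quad \mathbb EN^2\le K(1+g)^2n^{2\tau}.$$

*Fix $c_0>0$. For every $t\in\mathbb R$ there is $f\ge0$ with $\|f\|_1\le Ke^tn^{\tau-1/2}$ such that, for all these $\mathbf x$ and all $k\ge0$,*
$$\Pr\big[L\le t-c_0g-k,\ \ W^n_{\mathbf x}(\mathbf Y)>f(\mathbf Y)\big]\le\frac{Ke^{-k}}{1+s}.\tag{1}$$
*The constants do not depend on $t$ or $k$.*

*Proof.* Round $q$ by setting $z_y=\lfloor\sqrt{nq(y)}\rfloor+1$ and $p(y)=z_y^2/\|z\|^2$. Then $q\le4p$ and $\|\sqrt p-\sqrt q\|\le2\sqrt{|\mathcal Y|/n}$. Hence $\chi^2:=\sum_y(q-p)^2/p\le K/n$. The sum
$$H=\sum_i\big(q(Y_i)/p(Y_i)-1\big)$$
has mean $n\chi^2$ and variance at most $4n\chi^2$, so it is small. Also
$$L':=\log\frac{W^n_{\mathbf x}(\mathbf Y)}{p^n(\mathbf Y)}\le L+H.$$

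Put $j=\lfloor g\rfloor$ and $t_j=t-c_0j$. By (i), the integer vector $z$ lies within $K\sqrt{1+j}$ of $\sqrt{nq_\circ}$. So at most $K(1+j)^{|\mathcal Y|}$ distributions $p$ occur for each $j$.

Suppose $\tau<1/2$. Define
$$G_p(\mathbf y)=\sum_i\log\frac{w(y_i)}{p(y_i)},\qquad \sigma_j=2(1+j)n^\tau,$$
$$f_{j,p}=p^n\exp\big(t_j-|G_p-t_j|/\sigma_j\big).$$
Let $f$ be the sum of $f_{j,p}$ over the distinct pairs $(j,p)$ that occur.

Since $p\to q^*$ uniformly, $G_p$ is admissible under $p^n$, with variance at least $cn$. Summing Lemma 1(a) over unit intervals gives $\|f_{j,p}\|_1\le Ke^{t_j}\sigma_j/\sqrt n$. Summing over $p$ and $j$ gives the bound on $\|f\|_1$.

Now $L'=G_p+N$. If $t_j-L'\ge2|N|/\sigma_j$, then
$$|G_p-t_j|/\sigma_j\le(t_j-L')/2+|N|/\sigma_j\le t_j-L',$$
which says that $W^n_{\mathbf x}\le f_{j,p}$. Therefore the event in (1) implies
$$k\le t_j-L<\max_\pm\,(H\pm2N/\sigma_j).$$
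Both sums on the right are small. By Lemma 1(a), the probability is at most
$$\sum_\pm\sum_{i\ge0}e^{-k-i}\,\mathbb E\big[e^{H\pm2N/\sigma_j};\ k+i\le t_j-L\le k+i+1\big]\le\frac{Ke^{-k}}{1+s}.$$

If $\tau=1/2$, take $f_{j,p}=e^{t_j}p^n$ and omit the terms involving $N$. ∎

## 4. The converse in Theorem 1

Put $F=nC+bn^{1/3}$ in case (b), and $F=nC+\zeta\sqrt{nV_\varepsilon}$ otherwise.

If $V_\varepsilon=0$, then [6, Thm. 1] gives $\log M^*\le nC+O(1)$, unless $W$ is exotic and $\varepsilon\ge1/2$. It remains to treat $V_\varepsilon>0$ and those exotic cases.

For a type $T$, put $\Delta=TW-Q^*$ and $\omega=\|\Delta\|+T(\mathcal A^c)$. Take $\widetilde W=W$. Then $L$ has mean $nI(T)$, where $I$ is mutual information, and variance $s^2=nV(T)\le Kn$. We have
$$C-I(T)=D(TW\|Q^*)+\sum_xT(x)(C-d_x)\ge c\big(\|\Delta\|^2+T(\mathcal A^c)\big).\tag{2}$$
Consequently, for every $K$ there is $K'$ with
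$$K\sqrt n\,\omega\le K'+\tfrac12n(C-I(T)).\tag{3}$$

Call $T$ *far* if $n(C-I(T))>n^{3/5}$, and *near* otherwise. For far $T$, put $f_T=e^{nI(T)+K\sqrt n}(TW)^n$. Chebyshev's inequality gives $W^n_{\mathbf x}[W^n_{\mathbf x}\le f_T]\ge\varepsilon+\delta_0$. There are polynomially many types, so these functions have total mass $o(e^F/\sqrt n)$.

For near $T$, we have $\Delta\to0$, so $L$ has bounded terms. Since $\log(TW/Q^*)=O(\|\Delta\|)$ and $\sqrt{v_x}\le Kv_x$,
$$|V(T)-v\cdot T|\le K\big(\|\Delta\|\,v\cdot T+\|\Delta\|^2\big).\tag{4}$$

In each case below we choose $\delta\to0$, $\tau$, $q_\circ$ and $g$ so that Lemma 3 applies to the near types and
$$nI(T)+\zeta s+K_0\delta s\le F+K-c_0g.\tag{5}$$

This suffices, as follows. Choose a constant $k$ making the right side of (1) at most $\delta_0/(2+2s)$. Apply Lemma 1(b) with $\delta+\delta_0/(2+2s)$ in place of $\delta$. For $t=F+K$ with $K$ large, (1) and (5) give $W^n_{\mathbf x}[W^n_{\mathbf x}\le f]\ge\varepsilon+\delta$. After adding the functions $f_T$, Lemma 2 yields
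$$M^*(n,\varepsilon)\le Ke^Fn^{\tau-1/2}/\delta.\tag{6}$$

In all three cases, $q_\circ$ is bounded below and $n\|q-q_\circ\|^2\le g\le Kn^{3/5}$. So hypothesis (i) holds.

**Case 1: $V_\varepsilon>0$.** Take $\delta=n^{-1/2}$, $\tau=\kappa$, $q_\circ=Q^*$ and
$$g=n\|\Delta\|^2+nT(\mathcal A^c)+\sqrt n\,T(\mathcal S^c).$$
Let $u=\zeta(V_\varepsilon-V(T))$. On $\Pi$ we have $\zeta(V_\varepsilon-v\cdot P)\ge0$. Hoffman's bound for $\Pi$ and for $\Pi^*$, together with (4), gives
$$u\ge-K\omega,\qquad T(\mathcal S^c)\le K(\omega+u^+).$$
Hence
$$\zeta\big(\sqrt{V_\varepsilon}-\sqrt{V(T)}\big)=\frac{u}{\sqrt{V_\varepsilon}+\sqrt{V(T)}}\ge cT(\mathcal S^c)-K\omega.$$
With (2), (3) and $\delta s\le K$, this proves (5).

If $\kappa<1/2$, we must check (ii). For every $P\in\Pi^*$, the law of total variance gives $\operatorname{Var}_{Q^*}\log(w/Q^*)\ge v\cdot P$. So this variance is at least $V_\varepsilon>0$.

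Flat letters contribute zero to $N$. At most $g$ positions carry letters outside $\mathcal A$, and at most $g\sqrt n$ carry letters of $\mathcal A\setminus\mathcal S$. If $\kappa=0$, the latter are flat. If $\kappa=1/4$, their contributions have mean zero. Either way, $\mathbb EN^2\le K(1+g)^2n^{2\kappa}$. Now (6) gives the converse in (a).

**Case 2: $W$ exotic, $\varepsilon=1/2$.** Here $w=e^CQ^*$ and $\nu_x=d_x-C=0$ on $\mathcal A$. A letter of $\mathcal A$ is flat exactly when $v_x=0$. Thus $\kappa=1/4$.

Take $\delta=n^{-1/4}$, $\tau=1/2$, $q_\circ=Q^*$ and $g=n\|\Delta\|^2$. Since $v\cdot P=0$ on $\Pi$, Hoffman's bound and (4) give
$$v\cdot T\le K\omega,\qquad V(T)\le K\omega,\qquad \delta s\le1+\delta^2s^2\le1+Kn\delta^2\omega.\tag{7}$$
So (2) and (3) imply (5), and (6) gives $M^*\le Ke^{nC}n^{1/4}$.

**Case 3: $W$ exotic, $\varepsilon>1/2$.** Rescale a minimizer in the definition of $\lambda$ to obtain $h^*\in\mathcal H$ with $v\cdot h^*=\vartheta:=(\zeta/(2\lambda))^{2/3}$. Put $\Delta^*=h^*W$. Then
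$$\zeta\sqrt\vartheta=\tfrac43b,\qquad\langle\Delta^*,\Delta^*\rangle=\tfrac23b.$$
The vector $h^*$ maximizes $\zeta\sqrt{v\cdot h}-\frac12\langle hW,hW\rangle$ on the cone $\mathcal H$. Differentiating along $h^*+th$ gives
$$\frac{\zeta}{2\sqrt\vartheta}\,v\cdot h\le\langle\Delta^*,hW\rangle\qquad(h\in\mathcal H).\tag{8}$$

Take $\delta=n^{-1/3}$, $\tau=1/2$, $q_\circ=Q_n:=Q^*+\delta\Delta^*$ and $g=n\|TW-Q_n\|^2$. The bounds (7) still hold.

Apply (8) to $h=T1_{\mathcal A}-T(\mathcal A)P^*$, which differs from $T-P^*$ by $O(T(\mathcal A^c))$. Use also (4), (7), and $s\le s_0/2+s^2/(2s_0)$ with $s_0=n^{1/3}\sqrt\vartheta$. This gives
$$\zeta s\le\tfrac23bn^{1/3}+n\delta\langle\Delta^*,\Delta\rangle+Kn\delta\big(\|\Delta\|^2+T(\mathcal A^c)\big).$$
Expanding $\log(Q_n/Q^*)$ gives
$$nD(TW\|Q^*)=nD(TW\|Q_n)+n\delta\langle\Delta^*,\Delta\rangle-\tfrac13bn^{1/3}+O(n\delta^2\|\Delta\|+1).$$
By the identity in (2) and by (7), the left side of (5) is at most
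$$F-nD(TW\|Q_n)-cnT(\mathcal A^c)+Kn\delta\big(\|\Delta\|^2+\delta^2+T(\mathcal A^c)\big).$$
Finally, $\|\Delta\|^2\le2g/n+K\delta^2$, $n\delta^3=1$, and $nD(TW\|Q_n)\ge g/2$ by Pinsker's inequality. This proves (5), and (6) gives $M^*\le Ke^Fn^{1/3}$. ∎

## 5. The converse in Theorem 2

Write $E=E(R)$ and $\Lambda(r,P)=E_0(r,P)-rR$. For any fixed $R_1\in(R_\infty,R)$, we have $E_0(r,P)\le E(R_1)+rR_1$. So all maximizations below may be restricted to a fixed interval $0\le r\le\bar r$.

Regularity gives $\Lambda(r,P)\le E(R+u)+ru\le E+(r-\rho)u+Ku^2$ for small $u$. Taking $u=-c(r-\rho)$, we obtain
$$\Lambda(r,P)\le E-c(r-\rho)^2\qquad(0\le r\le\bar r).\tag{9}$$
In particular, $\Lambda(\rho,P)=E$ on $\Pi^*$.

For $a=a_{\rho,P}$, expansion around $a^*$ gives
$$\sum_ya^{1+\rho}-\Psi^*=(1+\rho)\Psi^*\sum_xP(x)\big(W_x^*(\mathcal Y)-1\big)+\sum_{y\in\mathcal Y_0}B_y+\sum_{y\notin\mathcal Y_0}a^{1+\rho}.\tag{10}$$
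Here $B_y=a^{1+\rho}-(a^*)^{1+\rho}-(1+\rho)(a^*)^\rho(a-a^*)$ lies between constant multiples of $(a-a^*)^2$. All terms on the right of (10) are nonnegative.

**Lemma 4.** *Suppose $\gamma=E-\Lambda(r,P)$ is sufficiently small, and let $q\propto a_{r,P}^{1+r}$ be normalized. Then*
$$|r-\rho|+\max_{\mathcal Y_0}|a_{r,P}-a^*|+\|\sqrt q-\sqrt{q^*}\|\le K\sqrt\gamma,\qquad P(\mathcal A^c)\le K\gamma.$$
*In the singular case with $\rho<1$, also $P(x)\le K\gamma^{1-\beta_x}$ for $x\in\mathcal A\setminus\mathcal S$.*

*Proof.* The bound on $r$ is (9).

The derivative $\partial_r^2E_0$ is bounded on bounded $r$-intervals, uniformly in $P$. Indeed, the $r$-derivatives of $\log a_{r,P}$ are bounded, and so is $a|\log a|^j$ on $[0,1]$. Therefore
$$\Lambda(\rho,P)\ge2\Lambda(r,P)-\Lambda(2r-\rho,P)-K(r-\rho)^2\ge E-K\gamma.$$
Now (10) gives three bounds:

- $P(\mathcal A^c)\le K\gamma$;
- $|a_{\rho,P}-a^*|\le K\sqrt\gamma$ on $\mathcal Y_0$;
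- $a_{\rho,P}\le K\gamma^{1/(1+\rho)}$ off $\mathcal Y_0$.

Moreover, $a_{r,P}=a_{\rho,P}(1+O(\sqrt\gamma))$. Off $\mathcal Y_0$ we get $q\le K\gamma^{(1+r)/(1+\rho)}\le K\gamma$, since $\gamma^{-K\sqrt\gamma}$ is bounded. The displayed claims follow.

For the last claim, Hoffman's bound gives $P(\mathcal S^c)\le K\|a_{\rho,P}-a^*\|\le K\sqrt\gamma$. If $x$ reaches some $y\notin\mathcal Y_0$, then $P(x)\le Ka_{\rho,P}(y)\le K\gamma^{1/(1+\rho)}$. ∎

**Lemma 5.** *For every $P\in\Pi^*$, we have $\sum_xP(x)\operatorname{Var}_{W_x^*}\log(W_x/q^*)>0$.*

*Proof.* Otherwise, for each $x\in\operatorname{supp}P$, the ratio $W_x^\alpha/a^*$ is a constant $\phi_x$ on $\operatorname{supp}W_x$. The identity $W_x^*(\mathcal Y)=1$ gives $\phi_x^{-\rho}=\Psi^*$, so $\phi_x=\phi$ does not depend on $x$.

Thus $W(y|x)=(\phi a^*(y))^{1+\rho}$ whenever $P(x)W(y|x)>0$. Since $a_{\rho,P}=a^*$, it follows that $P\{x:W(y|x)>0\}=1/\phi$ on $\mathcal Y_0$. Hence $E_0(r,P)=r\log\phi$ for all $r$. This gives $\Lambda(2\rho,P)=2E>E$, a contradiction. ∎

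### The saddlepoint of a type

For a type $T$, use the constant-composition exponent in Poltyrev's form [21]:
$$E_T(R')=\max_{r\ge0,\ \operatorname{supp}P\subseteq\operatorname{supp}T}\{E_0(r,P)-rR'-(1+r)D(T\|P)\}.$$
It is convex and continuous for $R'>R_\infty$, and $0\le E_T(R')\le E(R')$.

Let $(r,P)$ be a maximizer, so that $\operatorname{supp}P=\operatorname{supp}T$. Put $a=a_{r,P}$ and
$$J(x,y)=P(x)W(y|x)^{1/(1+r)}a(y)^re^{E_0(r,P)}.$$
Stationarity in $P$ says that $T(x)-J_X(x)$ is a constant multiple of $P(x)$. Summing over $x$ shows that $J_X=T$.

Write $J=T\times\widetilde W$. Then $q=T\widetilde W=a^{1+r}e^{E_0(r,P)}$. Optimality in $r$ gives
$$\partial_rE_0(r,P)=\mathbb E_J\log(W^{1/(1+r)}/a)\le R'+D(T\|P),$$
with equality if $r>0$.

Let $L$ be as in Lemma 3, and put $\bar\mu=n(R'-E_T(R'))$. Substituting $\log(W/q)=(1+r)\log(W^{1/(1+r)}/a)-E_0(r,P)$ gives
$$\mathbb EL\le\bar\mu,\quad\text{with equality if }r>0,\tag{11}$$
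$$\log\frac{W^n_{\mathbf x}}{\widetilde W^n_{\mathbf x}}=\frac r{1+r}(L-\bar\mu)-nE_T(R').\tag{12}$$
Also $s^2\le Kn$.

### Far types

Call $T$ *far* if $E_T(R-n^{-1/3})<E$, and *near* otherwise. For far $T$, use the saddlepoint at $R'=R-\frac12n^{-1/3}$. Convexity and $E_T(C)=0$ give $E_T(R')\le E-cn^{-1/3}$.

For a constant $K_2$, the event $|L-\mathbb EL|\le K_2\sqrt n$ has $\widetilde W^n_{\mathbf x}$-probability at least $1/2$. Put $f_T=e^{n(R'-E)+3K_2\sqrt n}q^n$. On that event, (11) and (12) show that both $W^n_{\mathbf x}$ and $f_T$ are at least $2e^{-nE}\widetilde W^n_{\mathbf x}$. Consequently,
$$\sum_{\mathbf y}\min(W^n_{\mathbf x},f_T)\ge e^{-nE},\qquad\sum_{T\text{ far}}\|f_T\|_1\le e^{n(R-E)-cn^{2/3}}.\tag{13}$$

### Near types

Choose $g\in[0,n^{2/3}]$ with $E_T(R-g/n)=E$, and use the saddlepoint at $R'=R-g/n$. Then $r>0$ and $\mathbb EL=n(R-E)-g$. With $\gamma=E-\Lambda(r,P)$,
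$$\gamma+(1+r)D(T\|P)=rg/n\le Kg/n.\tag{14}$$

By Lemma 4 and compactness, uniformly over near types, $T$ approaches $\Pi^*$, $q\to q^*$, and $\widetilde W_x\to W_x^*$ for $x\in\mathcal S\cap\operatorname{supp}T$. Lemma 5 gives $s^2\ge cn$. Together with Lemma 4, this verifies hypothesis (i) of Lemma 3 with $q_\circ=q^*$.

For the first assertion of Theorem 2, take $\tau=1/2$. For the second, take $\tau=\kappa$.

If $\tau<1/2$, we must check (ii). The variance condition follows from Lemma 5 and $q^*=P^*W^*$. Write $n_x=nT(x)$. Since $\|\sqrt T-\sqrt P\|^2\le D(T\|P)$, Lemma 4 and (14) give
$$nT(\mathcal A^c)+nq(\mathcal Y_0^c)\le Kg,\qquad n_x\le Kg^{1-\beta_x}n^{\beta_x}\le K\sqrt{gn}\quad(x\in\mathcal A\setminus\mathcal S).$$
Letters of $\mathcal S$ contribute zero to $N$. For $x\in\mathcal A$, the law $\widetilde W_x$ conditioned on $\mathcal Y_0$ equals $W_x^*+O(\sqrt{g/n})$. The expected number of outputs outside $\mathcal Y_0$ is $O(g)$. Hence
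$$\mathbb EN=\sum_{x\in\mathcal A\setminus\mathcal S}n_x\nu_x+O(g),\qquad\operatorname{Var}N\le Kg+K\sum_{x\in\mathcal A\text{ not flat}}n_x.$$
By definition, $\beta_x\le\kappa$ if $\nu_x\ne0$, and $\beta_x\le2\kappa$ if $x$ is not flat. This proves (ii).

Apply Lemma 3 with $c_0=1$ and
$$t=n(R-E)-u,\qquad u=(1+\rho)\tau\log n+\ell,$$
where $\ell$ is a constant to be chosen. Then $t-g=\mathbb EL-u$. Choose a constant $k$ making the right side of (1) at most $1/(2s)$. By Lemma 1(c), the event
$$\mathbb EL-u-k-K_1\le L\le\mathbb EL-u-k,\qquad W^n_{\mathbf x}\le f$$
has tilted probability at least $1/(2s)$.

Undo the tilt using (12), noting that $|r-\rho|\,u\to0$. With $A_n=n^{-1/2-\tau\rho}e^{-nE}$, we get
$$\sum_{\mathbf y}\min(W^n_{\mathbf x},f)\ge ce^{-\rho\ell/(1+\rho)}A_n,\qquad e^{-nR}\|f\|_1\le Ke^{-\ell}A_n.$$
Here $c$ and $K$ do not depend on $\ell$, provided $n$ is large in terms of $\ell$.

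Fix $\ell$ so large that the first bound is at least twice the second. Add the functions in (13) and apply Lemma 2. This gives $P_e(n,R)\ge cA_n$. ∎

## 6. Achievability

Generate the codewords independently. For each one, draw $\theta$ uniformly from $[1,2]$, then draw its letters independently from $P_\theta$. Write $\mathbf 1_x$ for the point mass at $x$. In this section, $\tau$ denotes the gain to be proved. We use three ensembles.

- **(I)** $P_\theta=P^*$. Use this with $\tau=1/2$ in the nonsingular case. Use it with $\tau=0$ when $\kappa=0$, and for Theorem 1(c).
- **(II)** For the remaining singular cases of Theorems 1(a) and 2, choose $x_0$ with $\kappa_{x_0}=\kappa>0$. Put $\tau=\kappa$, $m=n^{\beta_{x_0}}\le\sqrt n$, and $P_\theta=P^*+\theta\frac mn(\mathbf 1_{x_0}-P^*)$.
- **(III)** For Theorem 1(b), put $P_\theta=P^*+n^{-1/3}h^*$ and $\tau=1/3$.

Decode by maximum likelihood, counting ties as errors. Write $a_\theta=a_{\rho,P_\theta}$ and $a_\theta^n(\mathbf y)=\prod_ia_\theta(y_i)$. Call $\mathbf y$ *typical* if its type is within $n^{-1/4}$ of $q^*$.

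The next lemma extends the tilting argument of [5,13] to these ensembles.

**Lemma 6.** *Let $\bar{\mathbf X}$ be a random codeword and suppose $W^n_{\mathbf x}(\mathbf y)>0$. If $\mathbf y$ is typical, then*
$$\Pr[W^n_{\bar{\mathbf X}}(\mathbf y)\ge W^n_{\mathbf x}(\mathbf y)]\le Kn^{-\tau}\,\frac{\sup_\theta a_\theta^n(\mathbf y)}{W^n_{\mathbf x}(\mathbf y)^\alpha}.$$
*For all $\mathbf y$, the bound holds without the factor $Kn^{-\tau}$.*

*Proof.* We may assume $a_\theta^n(\mathbf y)>0$, a condition that does not depend on $\theta$. Under a tilted law $\pi_\theta$, let the letters $\bar X_i$ be independent with laws $P_\theta(x)W(y_i|x)^\alpha/a_\theta(y_i)$. Put $U=\sum_i\log W(y_i|\bar X_i)$, a sum with bounded terms. The probability in question equals
$$\int_1^2a_\theta^n(\mathbf y)\,\mathbb E_{\pi_\theta}\big[e^{-\alpha U};\,U\ge\log W^n_{\mathbf x}(\mathbf y)\big]\,d\theta.$$
This proves the last assertion and the case $\tau=0$. For the rest, summing over unit intervals reduces the claim to
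$$\sup_u\int_1^2\pi_\theta[u\le U\le u+1]\,d\theta\le Kn^{-\tau}.\tag{15}$$

Every output in $\mathcal Y_0$ occurs at least $cn$ times in a typical $\mathbf y$. In (I), nonsingularity therefore gives $\operatorname{Var}U\ge cn$.

In (III), some letter $x$ has $h^*(x)v_x>0$. It reaches an output $y$ with $W(y|x)\ne w(y)$. At each occurrence of $y$, the letter $x$ has tilted probability at least $cn^{-1/3}$, while $\mathcal S$ has probability at least $1/2$. So $\operatorname{Var}U\ge cn^{2/3}$. In both cases Lemma 1(a) gives (15).

In (II), $x_0\notin\mathcal S$. If $y_i\notin\mathcal Y_0$, then $\bar X_i=x_0$ surely. If $y_i=y\in\mathcal Y_0$, the $i$th term equals $\log w(y)$ unless $\bar X_i=x_0$, which has probability
$$\theta\,\frac mn\,\frac{W^*_{x_0}(y)}{q^*(y)}\,\big(1+O(m/n)\big).$$
Since $x_0$ is not flat, $\operatorname{Var}U$ is of order $m$. Typicality and $mn^{-1/4}\le\sqrt m$ give
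$$\mathbb E_{\pi_\theta}U=u_0(\mathbf y)+\theta m\nu_{x_0}+O(\sqrt m),$$
where $u_0$ does not depend on $\theta$. Apply Lemma 1(a) with the small sum $(U-\mathbb EU)/\sqrt m$:
$$\pi_\theta[u\le U\le u+1]\le\frac K{\sqrt m}\exp\Big(-\frac{|u-u_0-\theta m\nu_{x_0}|}{\sqrt m}\Big).$$
The integral over $\theta$ is at most $K/\sqrt m$, and at most $K/m$ if $\nu_{x_0}\ne0$. This is (15). ∎

Now condition on the parameter $\theta$ of the transmitted codeword $\mathbf X$. For the rest of the paper, put
$$L=\sum_i\log\frac{W(Y_i|X_i)^\alpha}{a_\theta(Y_i)},\qquad H=\sum_i\frac{a_2(Y_i)-a_1(Y_i)}{a_\theta(Y_i)}.$$
Since $a_\theta$ is affine in $\theta$, we have $\sup_{\theta'}a^n_{\theta'}\le a_\theta^ne^{|H|}$. With $M$ codewords, the union bound shows that the error probability given $\theta$, $\mathbf X$ and a typical $\mathbf Y$ is at most
$$\min\{1,\ K(M-1)n^{-\tau}e^{|H|-L}\}.\tag{16}$$

Define the tilted joint law $J_\theta(x,y)=P_\theta(x)W(y|x)^\alpha a_\theta(y)^\rho e^{E_0(\rho,P_\theta)}$. At fixed error it is simply $P_\theta\times W$.

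**Lemma 7.** *Uniformly in $\theta$, we have $E_0(\rho,P_\theta)=-\log\Psi^*+O(1/n)$. Under $J_\theta^n$, the sum $H$ is small and $\mathbf Y$ is atypical with probability at most $Ke^{-c\sqrt n}$.*

*Proof.* In (I) and (III), the first two claims are trivial. In (II), $a_\theta=a^*+O(m/n)$. If $x_0$ reaches outputs outside $\mathcal Y_0$, then $(m/n)^{1+\rho}=1/n$. The first claim therefore follows from (10) when $\rho>0$, and is trivial when $\rho=0$.

The terms of $H$ are $O(m/n)$ on $\mathcal Y_0$. They equal $1/\theta$ off $\mathcal Y_0$, a set of probability $O(1/n)$. Hence $\operatorname{Var}H\le K$. Also
$$\mathbb EH=me^{E_0(\rho,P_\theta)}\sum_ya_\theta^\rho\,(W_{x_0}^\alpha-a^*).$$
The sum vanishes if $a_\theta$ is replaced by $a^*$, because $x_0\in\mathcal A$. The replacement changes it by $O(m/n)$ on $\mathcal Y_0$. If $x_0$ reaches other outputs, they contribute $O((m/n)^\rho)=O(1/m)$. So $\mathbb EH=O(1)$.

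In all three ensembles, the output marginal of $J_\theta$ is within $O(n^{-1/3})$ of $q^*$. Hoeffding's inequality gives the last claim. ∎

### Completion of Theorem 2

Take $M=\lceil e^{nR}\rceil$ and define $t$ by $e^t=Ke^{nR}n^{-\kappa}$, with $K$ from (16). The density of $(P_\theta\times W)^n$ with respect to $J_\theta^n$ is $e^{\rho L-nE_0(\rho,P_\theta)}$. Moreover,
$$e^{\rho L}\min\{1,e^{t+|H|-L}\}\le e^{\rho t}\,e^{|H|}\,e^{-\min(\rho,1-\rho)|L-t|}.$$
By Lemma 5 and continuity, $L$ has variance at least $cn$ under $J_\theta^n$, and it is admissible. By Lemmas 1(a) and 7, typical outputs contribute at most
$$Kn^{-1/2}e^{\rho t}(\Psi^*)^n\le Kn^{-1/2-\kappa\rho}e^{-nE}.$$

For atypical outputs, use the last assertion of Lemma 6 and $\min(1,z)\le z^\rho$. Their contribution is at most $Ke^{-nE}\mathbb E_{J_\theta^n}[e^{|H|};\text{atypical}]$. By Cauchy–Schwarz, this is at most $Ke^{-nE-c\sqrt n}$. Averaging over $\theta$ completes the proof. ∎

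### Completion of Theorem 1

Here $\rho=0$. Given $(\theta,\mathbf X)$, the sum $L$ has bounded terms. Let $\mu$ and $s\le K\sqrt n$ be its conditional mean and standard deviation. We claim that, uniformly in $\theta$,
$$\mu+\zeta s=F+O_P(1).\tag{17}$$

In (I) and (II), $D(W_x\|P_\theta W)=C+O(n^{-1/2})$ on $\mathcal A$, so $\operatorname{Var}\mu=O(1)$. By (2), $\mathbb E\mu=nI(P_\theta)=nC+O(1)$. This proves (17) if $\zeta=0$. If $\zeta\ne0$, then $s^2=nV_\varepsilon+O_P(\sqrt n)$, which suffices when $V_\varepsilon>0$. If $\zeta\ne0$ and $V_\varepsilon=0$, we are using (I) and $s=0$.

In (III), put $\delta=n^{-1/3}$. Then
$$\mathbb E\mu=nC-nD(Q_n\|Q^*)=nC-\tfrac13bn^{1/3}+O(1).$$
For $x\in\mathcal A$,
$$D(W_x\|Q_n)=C-\delta\langle\Delta^*,W_x\rangle+O(\delta^2).$$
For $x\in\mathcal S$, applying (8) to $\pm(\mathbf 1_x-P^*)$ shows that the linear term vanishes. The other letters have total probability $O(\delta)$. Hence $\operatorname{Var}\mu=O(n\delta^4+n\delta^3)=O(1)$.

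The conditional variance of a term of $L$ is $O(\delta^2)$ for a letter of $\mathcal S$, and $v_x+O(\delta)$ for any other letter $x$. Thus $s^2=\vartheta n^{2/3}+O_P(n^{1/3})$ and $\zeta s=\frac43bn^{1/3}+O_P(1)$. This proves (17).

By (17), Lemma 7 and Markov's inequality, the pair $(\theta,\mathbf X)$ has the following properties with probability at least $1/2$:

- $\mu+\zeta s\ge F-K$;
- $H$ is conditionally small;
- the conditional probability of an atypical output is at most $1/n$.

Fix such a pair. Lemma 1(b) gives a threshold $t=F-O(1)$, the same for all such pairs, with
$$\Pr[L\le t\mid\theta,\mathbf X]\le\varepsilon-\frac{\delta_0}{1+s}.$$
Take $M=\lceil n^\tau e^{t-k}\rceil$, where $k$ is a large constant. Consider the probability that $L>t$ and decoding fails, averaged over the other codewords. By (16) and Lemma 1(a), it is at most
$$\frac1n+Ke^{-k}\,\mathbb E\big[e^{|H|-(L-t)};\,L>t\mid\theta,\mathbf X\big]\le\frac1n+\frac{Ke^{-k}}{1+s}\le\frac{\delta_0}{2(1+s)}.$$
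By Markov's inequality, with probability at least $1/2$ over the other codewords, this message has error probability at most $\varepsilon$.

Some codebook therefore has at least $M/4$ messages with error probability at most $\varepsilon$. Keeping only these gives a code of size at least $ce^Fn^\tau$ with maximal error at most $\varepsilon$. This matches the average-error converse of Section 4 and proves Theorem 1 under both error criteria. ∎
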